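\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

\title{The sharp constant in the local $T(b)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the best constant in the local $T(b)$ theorem for singular integral operators. If the test functions for $T$ and $T^*$ have normalised $L^p$ and $L^q$ norms at most $A_1$ and $A_2$, this order is $A_1^{1+p'/2}A_2^{1+q'/2}$. The upper bound holds for Dini kernels and for non-doubling measures. To prove it, we extend to that setting the Auscher--Yang splitting of a singular integral into a perfect dyadic operator and a bounded one.
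\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first is to find the best constant in the local $T(b)$ theorem. The second is to make the reduction to perfect dyadic operators available for non-doubling measures.

A local $T(b)$ theorem derives the $L^2$ boundedness of a singular integral $T$ from the action of $T$ and $T^*$ on test functions attached to cubes. The first such theorem is due to M.~Christ \cite{C}, and F.~Nazarov, S.~Treil and A.~Volberg \cite{NTV} extended it to non-doubling measures. Both use bounded test functions. Test functions in $L^p$ were introduced in \cite{AHMTT} for \emph{perfect dyadic} operators. These are the operators which, together with their adjoints, send a function of mean zero on a dyadic cube to a function supported in that cube. P.~Auscher and Q.~X.~Yang then showed that a singular integral on $\RR^n$ differs from such an operator by a bounded one, and obtained the following consequence.

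\begin{theor}[\cite{AY}]\label{theor:ay}
Let $T$ have a locally bounded, H\"older regular Calder\'on--Zygmund kernel on $\RR^n$, and let $1<p,q\le\infty$ satisfy $1/p+1/q\le1$. Suppose that every dyadic cube $Q$ supports functions $b^1_Q,b^2_Q$ of mean $1$ on $Q$ with
\begin{equation}\label{eq:ay}
\int_Q|b^1_Q|^p+|b^2_Q|^q\le C|Q|,\qquad \int_Q|Tb^1_Q|^{q'}+|T^*b^2_Q|^{p'}\le C|Q|.
\end{equation}
Then $T$ is bounded on $L^2(\RR^n)$.
\end{theor}

Direct proofs are given in \cite{AR,LV}. T.~Hyt\"onen and F.~Nazarov \cite{HN} reached all exponents $p,q>1$ by adding a \emph{buffer}: the second integral in \eqref{eq:ay} is taken over $2Q$. Non-doubling versions are due to M.~Lacey and H.~Martikainen \cite{LM} for $p=q=2$, and to H.~Martikainen, M.~Mourgoglou and X.~Tolsa \cite{MMT} and A.~Merlo, M.~Mourgoglou and C.~Puliatti \cite{MMP} for other exponents. The last two papers also dispense with the buffer in part of the range $1/p+1/q>1$.

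To our knowledge, the way $\|T\|$ depends on the size of the test functions has not been determined for any of these theorems. We shall see that, for finite $p$ and $q$, the best bound in Theorem \ref{theor:ay} is of order
\[
C^{(p'+q')/2}\qquad\text{as }C\to\infty .
\]
In particular it is of order $C^2$ when $p=q=2$.

We work in either of the following settings.
\begin{enumerate}
\item[(I)] $\mu$ is Lebesgue measure on $\RR^n$ and $d=n$. Cubes are the usual dyadic cubes, and $\wt Q=2Q$.
\item[(II)] $\mu$ is any compactly supported Radon measure on $\RR^n$ with $\mu(B(x,r))\le r^d$ for all $x,r$, where $0<d\le n$. Cubes are the doubling David--Mattila cells of $\mu$, and $\wt Q$ is a ball containing $Q$ with comparable measure (see Section \ref{sec:model}).
\end{enumerate}
Let $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$, where $|K(x,y)|\le\kappa|x-y|^{-d}$ and
\begin{equation}\label{eq:dini}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^{d}}
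\end{equation}
for $|x-x'|\le\frac12|x-y|$. Here $\omega$ is nondecreasing and satisfies the Dini condition $\sum_{k\ge1}\omega(2^{-k})\le\kappa$. As in \cite{AY,HN}, we assume that $K$ is locally bounded. The local bound never enters the estimates.

We write $\av f_E$ for the $\mu$-average of $f$ on $E$, and $\|f\|_{p,E}=\av{|f|^p}_E^{1/p}$, with the usual meaning if $p=\infty$. The letter $c$ stands for positive constants depending only on $n$, $d$ and the exponents.

\begin{theor}\label{theor:main}
Let $1<p,q\le\infty$. Put $Q^*=Q$ if $1/p+1/q\le1$, and $Q^*=\wt Q$ otherwise. Suppose that every cube $Q$ supports functions $b^1_Q,b^2_Q$ such that
\begin{gather}
\av{b^1_Q}_Q=\av{b^2_Q}_Q=1,\qquad \|b^1_Q\|_{p,Q}\le A_1,\qquad\|b^2_Q\|_{q,Q}\le A_2,\label{eq:b}\\
\|Tb^1_Q\|_{q',Q^*}\le\Lambda A_1,\qquad\|T^*b^2_Q\|_{p',Q^*}\le\Lambda A_2.\label{eq:Tb}
\end{gather}
Then
\begin{equation}\label{eq:main}
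\|T\|_{L^2(\mu)\to L^2(\mu)}\le c\,A_1^{1+p'/2}A_2^{1+q'/2}\,(\Lambda+\kappa).
\end{equation}
\end{theor}

This cannot be improved, in any dimension and for any pair of finite exponents.

\begin{theor}\label{theor:sharp}
Let $1<p,q<\infty$ and let $\mu$ be Lebesgue measure on $\RR^n$. There is $A_0=A_0(n,p,q)$ with the following property. For all $A_1,A_2\ge A_0$ and $\kappa>0$, there is an operator $T$ as above, with bounded kernel and $\omega(t)=\kappa t$, such that
\[
\|T\|_{L^2\to L^2}\ge c\,A_1^{1+p'/2}A_2^{1+q'/2},
\]
while \eqref{eq:b} and \eqref{eq:Tb} hold with $\Lambda=1$ for every cube $Q$ with sides parallel to the axes, both for $Q^*=Q$ and for $Q^*=2Q$.
\end{theor}

To compare with \eqref{eq:ay}, take $A_1=C^{1/p}$, $A_2=C^{1/q}$ and $\Lambda=C^{1-1/p-1/q}\ge1$. For $\kappa\le1$, the right side of \eqref{eq:main} is then of order $C^{(p'+q')/2}$. The example of Theorem \ref{theor:sharp}, taken with $\kappa=1/\Lambda$ and multiplied by $\Lambda$, shows that this order is attained.

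The upper bound is proved by reduction to a dyadic model, as in \cite{AY}. The reduction is our third result.

\begin{theor}\label{theor:split}
In both settings, $T=\TT+\T$, where $\TT$ is perfect dyadic and $\|\T\|_{L^p(\mu)\to L^p(\mu)}\le c\kappa$ for all $1<p<\infty$.
\end{theor}

No random grid is involved: a single lattice, depending only on $\mu$, serves for all kernels. The construction is a variant of the algorithm of \cite{BCR} used in \cite{AY}. To reach Dini kernels we group scales into blocks of doubling length, as K.~Li did in his recent $T(1)$ theorem \cite{L}. In setting (I), Theorem \ref{theor:split} is essentially a combination of \cite{L} and \cite{AY}, so its novelty lies in setting (II). The use of doubling David--Mattila cells as a filtration comes from J.~Conde-Alonso and J.~Parcet \cite{CP}.

The model is treated without twisted martingale differences. We follow the quotient of the partial sums of $\TT b_Q$ by the averages of $b_Q$, and apply a discrete It\^o formula to it.

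Some questions are not settled here. We keep the buffer when $1/p+1/q>1$, and we do not compute the best constant without it. Our examples have finite exponents. They also say nothing about the regime where $\Lambda$ is much smaller than $\kappa$.

\section{From a kernel to a martingale operator}\label{sec:model}

We first describe the cubes of setting (II). Let $X$ be the support of $\mu$. After a dilation we may assume $\diam X<1$. We use the following facts from \cite[Theorem 3.2, Lemmas 5.28 and 5.31]{DM}, in the form recalled in \cite[Section 4]{T}. There are constants $C_0,a>1$ and $\eta>0$, depending only on $n$, and nested partitions $\Q_k$, $k\ge0$, of $X$ into cells, such that:
\begin{itemize}
\item Each $Q\in\Q_k$ has a ball $B_Q$ centred on $X$, of radius between $a^{-k}$ and $C_0a^{-k}$, with $X\cap B_Q\subset Q\subset28B_Q$. The balls $5B_Q$, $Q\in\Q_k$, are disjoint.
\item For $Q\in\Q_k$ and $0<t\le1$, the points of $Q$ within $ta^{-k}$ of $X\setminus Q$, and those of $X\setminus Q$ within $ta^{-k}$ of $Q$, have total measure at most $ct^\eta\mu(90B_Q)$.
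\item Call $Q$ \emph{doubling} if $\mu(100B_Q)\le C_0\mu(B_Q)$. Every cell is covered, up to a null set, by its doubling descendants.
\item If $Q\in\Q_k$ descends from $R\in\Q_{k'}$ and no intermediate cell is doubling, then
\begin{equation}\label{eq:chain}
\mu(100B_Q)\le a^{-10n(k-k'-1)}\mu(100B_R).
\end{equation}
\end{itemize}
Note that $\Q_0=\{X\}$ and that $X$ is doubling. For $j\in\ZZ$, let $k(j)$ be the least $k\ge0$ with $56C_0a^{-k}\le2^{-j}$. Let $\D_j$ be the family of maximal doubling cells of generation at least $k(j)$, and set $\wt Q=30B_Q$. In setting (I), let $X=\RR^n$ and let $\D_j$ consist of the dyadic cubes of side $2^{-j-n}$.

In both settings the $\D_j$ are nested partitions of $X$, up to null sets, into cubes of diameter at most $2^{-j}$. A set that belongs to several $\D_j$ is counted once for each $j$. We put
\[
U_j(x,y)=2^{jd}\,\one_{\{|x-y|\le4\cdot2^{-j}\}},\qquad\text{so that}\quad\int U_j(x,y)\,d\mu(y)\le c .
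\]

\begin{lemma}\label{lemma:cubes}
There is $\eta=\eta(n)>0$ such that, for $Q\in\D_s$, $j\ge s$ and $0<t\le1$,
\begin{gather}
\int_Q\int_{X\setminus Q}U_j\,d\mu\,d\mu\le c\,2^{-\eta(j-s)}\mu(Q),\label{eq:thin}\\
\mu\{y\in\wt Q\setminus Q:\dist(y,Q)\le t\diam\wt Q\}\le c\,t^\eta\mu(Q).\label{eq:ext}
\end{gather}
Moreover $\mu(3\wt Q)\le c\mu(Q)$ and $\diam\wt Q\le c\dist(Q,\RR^n\setminus\wt Q)$.
\end{lemma}

Only \eqref{eq:thin} in setting (II), with $Q\ne X$, needs an argument. In that case $a^{-k(s)}$ is comparable to $2^{-s}$. Let $Q\in\Q_k$ and $r=2^{-(j+s)/2}$.

Suppose first that $a^{-k}\le r$. The strict ancestors of $Q$ of generation at least $k(s)$ are not doubling. So \eqref{eq:chain} and the growth of $\mu$ give $\mu(B(x,4r))\le c(2^sr)^{10n}2^{-sd}$ for $x\in Q$. Hence
\[
\int U_j(x,y)\,d\mu(y)\le c\,2^{(d-5n)(j-s)},
\]
which suffices. Suppose next that $a^{-k}>r$. Then only the points of $Q$ within $4\cdot2^{-(j-s)/2}a^{-k}$ of $X\setminus Q$ contribute, and their measure is at most $c2^{-\eta(j-s)/2}\mu(Q)$. The lemma follows after decreasing $\eta$.

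By Vitali's covering lemma, the maximal operators
\[
Mf(x)=\sup_{Q\ni x}\av{|f|}_{\wt Q},\qquad M_0f(x)=\sup_{r>0}\frac1{r^{d}}\int_{B(x,r)}|f|\,d\mu
\]
are of weak type $(1,1)$ and bounded on $L^p(\mu)$ for $p>1$.

We now decompose $T$. Let $E_s$ be the conditional expectation for $\D_s$, and write $f_s=E_sf$. For any sequence we write $\Delta f_s=f_{s+1}-f_s$. The pairing $\av{f,g}=\int fg\,d\mu$ is bilinear, and $L^p_c$ denotes the compactly supported functions in $L^p(\mu)$.

Take a Lipschitz function $\phi\ge0$ supported in $[\frac12,2]$ with $\sum_j\phi(2^jt)=1$ for $t>0$, and set $K_j(x,y)=\phi(2^j|x-y|)K(x,y)$. Let $K_j^l$ be obtained by averaging $K_j$ over the products of two cubes of $\D_{j+l}$. Then $|K_j^l|\le c\kappa U_j$ for $l\ge1$. By \eqref{eq:dini},
\[
|K_j-K_j^l|\le c\big(\omega(2^{2-l})+\kappa2^{-l}\big)U_j\qquad(l\ge4).
\]
From now on $l$ runs through $1,2,4,8,\dots$. Put $S_{j,1}=K_j^1$ and $S_{j,l}=K_j^l-K_j^{l/2}$ for $l\ge2$. Then $K_j=\sum_lS_{j,l}$ uniformly, and Cauchy's condensation test gives
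\begin{equation}\label{eq:S}
|S_{j,l}|\le\ep_lU_j\quad\text{with}\quad\sum_l l\,\ep_l\le c\kappa .
\end{equation}
Since $K$ is locally bounded, we have for $f,g\in L^1_c$
\[
\av{Tf,g}=\sum_j\sum_l\iint S_{j,l}(x,y)f_{j+l}(y)g_{j+l}(x)\,d\mu(x)\,d\mu(y).
\]

Set $\Pi_t=\sum_{s<t}f_s\Delta g_s$. This sum converges geometrically in setting (I) and is finite in setting (II). Define $\R_t$ by
\begin{equation}\label{eq:R}
f_t(y)g_t(x)=f_t(y)g_t(y)+\Pi_t(x)-\Pi_t(y)+\R_t(x,y).
\end{equation}
The remainder $\R_t$ is of second order in the increments of $f$ and $g$. This leads to the next estimate, whose proof is postponed to Section \ref{sec:rem}.

\begin{prop}\label{prop:rem}
For $1<p<\infty$, $f\in L^p_c$, $g\in L^{p'}_c$ and $l\ge1$,
\[
\sum_j\iint U_j\,|\R_{j+l}|\,d\mu\,d\mu\le c\,l\,\|f\|_p\|g\|_{p'} .
\]
\end{prop}

By \eqref{eq:S}, the formula $\av{\T f,g}=\sum_{j,l}\iint S_{j,l}\R_{j+l}$ defines an operator $\T$ of norm at most $c\kappa$ on each $L^p(\mu)$, $1<p<\infty$. We put $\TT=T-\T$.

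To identify $\TT$, let $\sigma_s(x,y)$ be $1$ if $x$ and $y$ lie in different cubes of $\D_{s+1}$, and $0$ otherwise. Define
\begin{gather*}
\alpha^{j,l}(y)=\int S_{j,l}(x,y)\,d\mu(x),\\
\gamma^{j,l}_s=E_{s+1}\int\sigma_s(\cdot,y)\big(S_{j,l}(\cdot,y)-S_{j,l}(y,\cdot)\big)\,d\mu(y).
\end{gather*}
As $f_s\Delta g_s$ is constant on the cubes of $\D_{s+1}$, \eqref{eq:R} yields
\begin{equation}\label{eq:piece}
\iint S_{j,l}(x,y)f(y)g(x)=\int\alpha^{j,l}f_{j+l}\,g_{j+l}+\sum_{s<j+l}\int\gamma^{j,l}_sf_s\Delta g_s+\iint S_{j,l}\R_{j+l}.
\end{equation}
We have $|\alpha^{j,l}|\le c\ep_l$. By \eqref{eq:thin}, we also have $|\gamma^{j,l}_s|\le c\ep_l\min(1,2^{-\eta(j-s)})$. Therefore the series
\[
\alpha_s=\sum_l\alpha^{s-l,l},\qquad\gamma_s=\sum_l\sum_{j>s-l}\gamma^{j,l}_s
\]
converge absolutely, and the sums of the absolute values of their terms are at most $c\kappa$. Let $\beta_s=\gamma_s-E_s\gamma_s$, so that $\int\gamma_sf_s\Delta g_s=\int\beta_sf_s\,g$. Then
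\begin{equation}\label{eq:ab}
\alpha_s\text{ is $\D_s$-measurable},\quad\beta_s\text{ is $\D_{s+1}$-measurable},\quad E_s\beta_s=0,
\end{equation}
and $|\alpha_s|+|\beta_s|\le c\kappa$. In setting (II), both vanish for all sufficiently negative $s$. Our model operators are
\[
\TT_tf=\sum_{s<t}(\alpha_s+\beta_s)f_s,\qquad\TT_t^*g=\sum_{s<t}\big(\alpha_sg_s+E_s(\beta_sg)\big).
\]
These two functions are $\D_t$-measurable and depend only on $f_t$ and $g_t$.

\begin{lemma}\label{lemma:model}
Let $R\in\D_t$.
\begin{enumerate}
\item If $1<p<\infty$, $f\in L^p_c$, $g\in L^{p'}_c$, and one of $f,g$ is supported in $R$ while the other vanishes on $R$, then $\av{\TT f,g}=\av{\TT_tf,g}$.
\item The functions $\TT_t\one_R$ and $\TT_t^*\one_R$ take the same constant value $k_R$ on $R$, and $|k_R|\le c\kappa$.
\end{enumerate}
\end{lemma}

Under the assumption of (1), $f_sg_s=f_s\Delta g_s=0$ for $s\ge t$. Sum \eqref{eq:piece} over $l$ and $j$. The surviving terms converge absolutely and can be regrouped according to $s$. This gives (1).

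For (2), take $f=g=\one_R$, so that $k_R\mu(R)=\av{\TT_tf,g}$. Let $\phi_s\in(0,1]$ be the value of $f_s$ on $R$, which increases with $s$. A direct computation gives
\[
\int|f_s\Delta g_s|\,d\mu=2\mu(R)\frac{\phi_s}{\phi_{s+1}}(\phi_{s+1}-\phi_s)\le2\mu(R)(\phi_{s+1}-\phi_s).
\]
Thus all the terms containing some $\gamma^{j,l}_s$ contribute at most $c\kappa\mu(R)$ in absolute value. The other terms of $\av{\TT_tf,g}$ are the $\int\alpha^{j,l}f_{j+l}g_{j+l}$ with $j+l<t$. By \eqref{eq:piece} and Proposition \ref{prop:rem}, their sum is at most
\[
c\kappa\mu(R)+\sum_{j+l<t}\ep_l2^{jd}\mu(R)^2\le c\kappa\mu(R),
\]
since $\mu(R)\le c2^{-td}$. This proves the lemma.

If $f$ is supported in $R\in\D_t$ and has mean zero, then $\TT_tf=\TT_t^*f=0$. So $\TT$ is perfect dyadic by (1), and Theorem \ref{theor:split} is established. In setting (I), (1) also shows that the kernel of $\TT$ is at most $c\kappa|x-y|^{-n}$, as required in \cite{AY}.

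\section{Application to the local $T(b)$ theorem}

For $r\le t$, write $\TT_{r,t}=\sum_{r\le s<t}(\alpha_s+\beta_s)E_s$. The following criterion uses nothing about the cubes except that they form a filtration. It is proved in Section \ref{sec:crit}.

\begin{theor}\label{theor:crit}
Let $\alpha_s,\beta_s$ satisfy \eqref{eq:ab} and $|\alpha_s|,|\beta_s|\le W$, and let $L_1,L_2\ge1$. Suppose that for all $r$ and $Q\in\D_r$ there are $b^1,b^2,H\in L^1(Q)$, with $H\ge0$, such that
\begin{gather}
\av{b^i}_Q=1,\qquad\av{(|b^i|-L_i)_+}_Q\le\tfrac18\qquad(i=1,2),\label{eq:ui}\\
\av H_Q\le W,\qquad|\TT_{r,t}b^1|+|\TT_{r,t}^*b^2|\le E_tH\ \text{ on $Q$ for all $t\ge r$}.\label{eq:H}
\end{gather}
Then $\|\TT_{r,t}\|_{L^2\to L^2}\le cW\sqrt{L_1L_2}$ for all $r\le t$, with an absolute constant $c$.
\end{theor}

Let us deduce Theorem \ref{theor:main}. Note that $A_1,A_2\ge1$. For finite $p$ we have $(|b|-L)_+\le L^{1-p}|b|^p$. Hence \eqref{eq:ui} holds with $L_1=cA_1^{p'}$ and $L_2=cA_2^{q'}$, and this is obvious for infinite exponents. We shall verify \eqref{eq:H} with
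\[
W=c(\Lambda+\kappa)A_1A_2 .
\]
We treat $b=b^1_Q$, the argument for $b^2_Q$ being symmetric.

Say that numbers $x_R$, indexed by the descendants $R$ of $Q$, are \emph{dominated at level $\lambda$} if $|x_R|\le\av H_R$ for some $H\ge0$ with $\av H_Q\le\lambda$. If $\|h\|_{u,Q}\le\lambda$ and $1\le u\le\infty$, then the $\|h\|_{u,R}$ are dominated at level $2\lambda$. Indeed, take $H=\lambda(1+|h/\lambda|^u)$, or $H=\lambda$ if $u=\infty$.

Let $Q\in\D_r$, $t\ge r$, and let $R\in\D_t$ be contained in $Q$. By Lemma \ref{lemma:model}, the function $\TT(b\one_{Q\setminus R})$ is constant on $R$, with value
\[
v_R=\TT_{r,t}b\big|_R+k_Q-k_R\av b_R .
\]
The last two terms are dominated at level $c\kappa A_1$. It remains to show that the $v_R$ are dominated at level $W$.

Assume first that $1/p+1/q\le1$, and pick $u\in(1,\infty)$ with $q'\le u\le p$. Since $\T$ is bounded on $L^u$, we have
\[
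\|\TT b\|_{q',Q}\le c(\Lambda+\kappa)A_1,\qquad\|\TT^*b^2_R\|_{p',R}\le c(\Lambda+\kappa)A_2 .
\]
Now $v_R\,\mu(R)=\av{\TT b,b^2_R}-\av{b\one_R,\TT^*b^2_R}$. Therefore
\[
|v_R|\le A_2\|\TT b\|_{q',R}+c(\Lambda+\kappa)A_2\|b\|_{p,R},
\]
and both terms are dominated at level $W$.

Assume next that $1/p+1/q>1$, so that $p$ and $q$ are finite. We adapt the Cotlar inequality of \cite{HN}. Let $b_0,b_1,b_2$ be the restrictions of $b$ to $R$, to $\wt R\setminus R$ and to the complement of $\wt R$. Then
\begin{equation}\label{eq:four}
v_R=\av{\T b_0}_R-\av{\T b}_R+\av{Tb_1}_R+\av{Tb_2}_R .
\end{equation}
The first term is at most $c\kappa\|b\|_{p,\wt R}$. The second is dominated at level $c\kappa A_1$. For $y\in\wt R\setminus R$, the size condition gives
\[
|T^*\one_R(y)|\le c\kappa\log\big(2\diam\wt R/\dist(y,R)\big).
\]
By \eqref{eq:ext} and H\"older's inequality, the third term is thus at most $c\kappa\|b\|_{p,\wt R}$.

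For the fourth term, the kernel estimates and Lemma \ref{lemma:cubes} give $|Tb_2(x)-Tb_2(x')|\le c\kappa M_0b(x)$ for $x,x'\in R$. Hence
\[
|\av{Tb_2}_R|\le c\kappa A_2\av{M_0b}_R+|\av{b^2_R\,Tb_2}_R| .
\]
Since $\av{Tb_2,b^2_R}=\av{Tb,b^2_R}-\av{b\one_{\wt R},T^*b^2_R}$, the last term is at most
\[
A_2\|Tb\|_{q',R}+c\Lambda A_2\|b\|_{p,\wt R}.
\]
Finally, $\|b\|_{p,\wt R}\le(M|b|^p)^{1/p}$ on $R$. The functions $(M|b|^p)^{1/p}$ and $M_0b$ have averages at most $cA_1$ on $Q$, the first by Kolmogorov's inequality. So again the $v_R$ are dominated at level $W$.

Theorem \ref{theor:crit} now bounds $\|\TT_{r,t}\|$ by the right side of \eqref{eq:main}. Letting $r\to-\infty$, we obtain the same bound for $\TT_t$. Let $f$ and $g$ be finite linear combinations of indicators of cubes. For large $t$, Lemma \ref{lemma:model} gives
\[
\av{\TT f,g}=\av{\TT_tf,g}+\sum_{R\in\D_t}\av f_R\av g_R\big(\av{\TT\one_R,\one_R}-k_R\mu(R)\big).
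\]
As $K$ is locally bounded, $\av{T\one_R,\one_R}=O(\mu(R)^2)$ for the cubes that occur, and $\mu(R)\le c2^{-td}$. The sum is therefore at most $(c\kappa+o(1))\|f\|_2\|g\|_2$ as $t\to\infty$. Adding $\T$ and using density, we obtain \eqref{eq:main}.

\begin{remark}
In setting {\rm(II)}, the theorem can be stated without cells. Suppose that \eqref{eq:b} and \eqref{eq:Tb} hold with $Q,Q^*$ replaced by $B,2B$, for every ball $B$ centred on $X$ with $\mu(100B)\le C_0\mu(B)$. Then \eqref{eq:main} holds. Indeed, use on a cube $Q$ the test functions of $B_Q$, multiplied by $\mu(Q)/\mu(B_Q)$. Outside $2B_Q$, their images are bounded by $c\kappa A_1$ and $c\kappa A_2$.
\end{remark}

\begin{remark}
Let $T_\#$ be the maximal truncation of $T$, and let $1<p,q<\infty$. Suppose that \eqref{eq:Tb} is replaced by $\av{T_\#b^1_Q+(T^*)_\#b^2_Q}_Q\le W_0$. In \eqref{eq:four} we have $|Tb_2|\le T_\#b+c\kappa M_0b$ on $R$. The same proof then gives
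\[
\|T\|_{L^2(\mu)\to L^2(\mu)}\le cA_1^{p'/2}A_2^{q'/2}\big(W_0+\kappa(A_1+A_2)\big).
\]
\end{remark}

\section{Proof of Proposition \ref{prop:rem}}\label{sec:rem}

We begin with a pointwise estimate. Fix $l$ and set
\begin{gather*}
F_j=f_{j+l}-f_j,\qquad G_j=g_{j+l}-g_j,\qquad P_j=\sum_{j\le s<j+l}(f_s-f_j)\Delta g_s,\\
V_jf(x,y)=\sum_{s<j}\sigma_s(x,y)\big(|\Delta f_s(x)|+|\Delta f_s(y)|\big).
\end{gather*}
We have $f_j(x)-f_j(y)=\sum_{s<j}\sigma_s\,(\Delta f_s(x)-\Delta f_s(y))$, so that $|f_j(x)-f_j(y)|\le V_jf$. Expanding $g_j(x)-g_j(y)$ in the same way, we find
\[
\R_j=\sum_{s<j}\sigma_s\big[(f_j(y)-f_s(x))\Delta g_s(x)-(f_j(y)-f_s(y))\Delta g_s(y)\big].
\]
Since $\sigma_s$ is nondecreasing in $s$, both differences of $f$ are at most $V_jf$ when $\sigma_s=1$. Thus $|\R_j|\le V_jf\,V_jg$. Next, the identity $\Pi_{j+l}-\Pi_j=f_jG_j+P_j$ gives
\begin{multline*}
\R_{j+l}-\R_j=F_j(y)\big(g_j(x)-g_j(y)+G_j(x)-G_j(y)\big)\\
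+\big(f_j(y)-f_j(x)\big)G_j(x)-P_j(x)+P_j(y).
\end{multline*}
Altogether,
\begin{equation}\label{eq:point}
|\R_{j+l}|\le\big(V_jf+|F_j(y)|\big)\big(V_jg+|G_j(x)|+|G_j(y)|\big)+|P_j(x)|+|P_j(y)| .
\end{equation}

Write $\|(u_j)\|_p=\|(\sum_j|u_j|^2)^{1/2}\|_p$. We use three classical inequalities, valid for any filtration: Burkholder's for martingales with values in a Hilbert space, Doob's in $L^p(\ell^2)$, and Davis's \cite{G,HNVW}. The sequence $(F_j)_j$ equals $\sum_s\Delta f_s\,e_s$, where $e_s\in\ell^2$ is the indicator of $\{j:j\le s<j+l\}$. Hence
\begin{equation}\label{eq:burk}
\|(\Delta f_j)\|_p\le c\|f\|_p,\qquad\|(F_j)\|_p\le c\sqrt l\,\|f\|_p,
\end{equation}
and likewise for $g$ in $L^{p'}$.

For $j\le s<j+l$ we have $|f_s-f_j|\le F_j^*:=\sup_{s'}|E_{s'}F_j|$. The inequalities of Davis and Doob therefore give
\[
\sum_j\|P_j\|_1\le c\sum_j\int F_j^*\Big(\sum_{j\le s<j+l}|\Delta g_s|^2\Big)^{1/2}d\mu\le c\,l\,\|f\|_p\|g\|_{p'}.
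\]
This disposes of the last two terms of \eqref{eq:point}.

The operators with kernels $U_j$ are positive, symmetric and dominated by $cM_0$. Acting on sequences, they are thus bounded on $L^p(\ell^\infty)$, by duality on $L^p(\ell^1)$, and by interpolation on $L^p(\ell^2)$, for all $1<p<\infty$. Consequently, for any choice of $z,z'\in\{x,y\}$,
\begin{equation}\label{eq:bil}
\sum_j\iint U_j\,|u_j(z)|\,|v_j(z')|\le c\|(u_j)\|_p\|(v_j)\|_{p'} .
\end{equation}

For $i\ge1$, consider the bilinear form
\[
\sum_j\iint U_j\,\sigma_{j-i}\,(E_{j-i+1}u_j)(z)\,v_j(z').
\]
By \eqref{eq:bil} and Doob's inequality, it is bounded on $L^p(\ell^2)\times L^{p'}(\ell^2)$ for every $1<p<\infty$, uniformly in $i$. For $p=2$ its norm is at most $c2^{-\eta i/2}$, by the Cauchy--Schwarz inequality and \eqref{eq:thin} applied to the cubes of $\D_{j-i+1}$. By interpolation, its norm is at most $c2^{-\delta i}$ for some $\delta=\delta(n,p)>0$. In other words, \eqref{eq:bil} gains a factor $2^{-\delta i}$ if we insert $\sigma_{j-i}$ and one of $u_j,v_j$ is $\D_{j-i+1}$-measurable.

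Now expand the product in \eqref{eq:point}, writing $s=j-i$ in $V_jf$ and $s=j-i'$ in $V_jg$, and apply \eqref{eq:burk}. Up to the factor $c\|f\|_p\|g\|_{p'}$, the term $V_jf\,V_jg$ contributes $\sum_{i,i'\ge1}2^{-\delta\max(i,i')}$. The mixed terms contribute $\sqrt l\sum_{i\ge1}2^{-\delta i}$, and the terms $F_jG_j$ contribute $l$. The proposition follows.

\section{Proof of Theorem \ref{theor:crit}}\label{sec:crit}

The main point is that, for all $r<t$ and $Q\in\D_r$,
\begin{equation}\label{eq:two}
\sum_{r\le s<t}\av{|\beta_s|^2}_Q\le cW^2(L_1+L_2),\qquad\Big\langle\Big|\sum_{r\le s<t}\alpha_s\Big|\Big\rangle_Q\le cW\sqrt{L_1L_2}.
\end{equation}

We start with a stopping time. Fix $i\in\{1,2\}$ and write $L=L_i$. Given a cube $F\in\D_k$, let $b=b^i$ and $H$ be the functions attached to $F$. For $s\ge k$, let $w_s=\TT_{k,s}b$ if $i=1$, and $w_s=\TT^*_{k,s}b$ if $i=2$. Put
\[
Z=\frac18+\frac H{8W}+2(|b|-L)_+,\qquad\text{so that}\quad\av Z_F\le\frac12 .
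\]
On $F$, let $\tau$ be the first $s\ge k$ with $|b_s|<Z_s$. Then $\tau>k$. For $k\le s<\tau$ we have
\begin{equation}\label{eq:corona}
|b_s|\ge\tfrac18,\qquad|w_s|\le8W|b_s|,\qquad|b_s|\le2L .
\end{equation}
The last inequality holds because $|b_s|\le L+Z_s/2\le L+|b_s|/2$.

Let $F^\circ=\{\tau=\infty\}$, and let $b_\tau=b$ on that set. Then $|b|\le2L$ almost everywhere on $F^\circ$, so
\[
\mu(F)\le\int_F|b_\tau|\,d\mu\le\tfrac12\mu(F)+2L\mu(F^\circ).
\]
It follows that
\begin{equation}\label{eq:mass}
\mu(F)\le\int_F|b_\tau|\,d\mu\le4L\mu(F^\circ).
\end{equation}

For $k\le s<\tau$, put $\lambda_s=\Delta b_s/b_s$, and let $\psi(\lambda)=\min(|\lambda|^2,|\lambda|)$. The function $\Phi(z)=|z|-\log(1+|z|)$ is of class $C^2$ on $\mathbb C$, and its Hessian has eigenvalues $(1+|z|)^{-2}$ and $(1+|z|)^{-1}$. For $|z|\ge\frac18$ this gives
\[
\Phi(z+h)-\Phi(z)-\nabla\Phi(z)\cdot h\ge\psi(h/z)/200 .
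\]
Here one uses Taylor's formula when $|h|\le|z|$, and convexity when $|h|>|z|$. Apply this with $z=b_s$ and $h=\Delta b_s$, integrate over $\{\tau>s\}$ and sum in $s$. Since $0\le\Phi(z)\le|z|$, we get
\begin{equation}\label{eq:psi}
\sum_{s\ge k}\int_{\{\tau>s\}}\psi(\lambda_s)\,d\mu\le200\int_F|b_\tau|\,d\mu\le800L\mu(F^\circ).
\end{equation}

Now fix $Q\in\D_r$ and select it. Whenever a cube $F$ has been selected, select also the cubes of $\D_s$ that make up $\{\tau=s\}$, for every $s$. The sets $F^\circ$ of the selected cubes are pairwise disjoint.

For $x\in Q$ and $s\ge r$, take the last selected cube of generation at most $s$ that contains $x$. Using the test function of that cube, define $\lambda_s(x)$ as above and set $\theta_s(x)=w_s(x)/b_s(x)$. Then $\theta_s$ is $\D_s$-measurable, $|\theta_s|\le8W$ by \eqref{eq:corona}, and $E_s\lambda_s=0$.

Let $G_s$ be the subset of $Q$ where $|\lambda_s|\le\frac12$ and no cube of generation $s+1$ is selected. Put
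\[
u_s=E_s\big(\psi(\lambda_s)+\one_{Q\setminus G_s}\big),\qquad v_s=\big(E_s|\beta_s|^2\big)^{1/2}.
\]
Summing \eqref{eq:mass} and \eqref{eq:psi} over the selected cubes, we obtain
\begin{equation}\label{eq:u}
\sum_{s\ge r}\av{u_s}_Q\le cL .
\end{equation}

We next compute the increments of $\theta$. Let $\hat\lambda_s=\lambda_s\one_{\{|\lambda_s|\le1/2\}}$. Then $E_s|\hat\lambda_s|^2\le u_s$ and $E_s|\lambda_s-\hat\lambda_s|\le2u_s$. In particular $|E_s\hat\lambda_s|\le2u_s$. The function
\[
m_s=-(\theta_s+\alpha_s)(\hat\lambda_s-E_s\hat\lambda_s)
\]
satisfies $E_sm_s=0$, $|m_s|\le9W$ and $E_s|m_s|^2\le81W^2u_s$. Restoring the index $i$, define $e^i_s$ by
\begin{equation}\label{eq:ito}
\Delta\theta^1_s=\alpha_s+\beta_s+m^1_s+e^1_s,\qquad\Delta\theta^2_s=\alpha_s+m^2_s+e^2_s .
\end{equation}
Clearly $|e^i_s|\le27W$. We claim that
\begin{equation}\label{eq:e}
E_s|e^i_s|\le c\big(Wu^i_s+(u^i_s)^{1/2}v_s\big).
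\end{equation}

The part of $e^i_s$ outside $G_s$ contributes at most $27Wu_s$. On $G_s$ we have $b_{s+1}=(1+\lambda_s)b_s$ and $w_{s+1}=w_s+z_sb_s$, where
\[
z_s=\alpha_s+\beta_s\ \ (i=1),\qquad z_s=\alpha_s+\rho_s,\quad\rho_s=E_s(\beta_s\lambda_s)\ \ (i=2).
\]
Thus $(1+\lambda_s)\theta_{s+1}=\theta_s+z_s$. Multiplying by $1-\lambda_s$ gives
\[
\Delta\theta_s=z_s-\lambda_s(\theta_s+z_s)+\lambda_s^2\theta_{s+1}.
\]
Consequently, on $G_s$,
\[
e^i_s=\lambda_s^2\theta_{s+1}-(\theta_s+\alpha_s)E_s\hat\lambda_s+
\begin{cases}-\lambda_s\beta_s&\text{if }i=1,\\(1-\lambda_s)\rho_s&\text{if }i=2.\end{cases}
\]
Since $E_s|\hat\lambda_s\beta_s|\le u_s^{1/2}v_s$ and $|\rho_s|\le u_s^{1/2}v_s+2Wu_s$, the claim follows.

We can now prove \eqref{eq:two}. All sums below are over $r\le s<t$. Let $V^2=\sum\av{|\beta_s|^2}_Q$, which is finite. By \eqref{eq:u} and \eqref{eq:e},
\begin{equation}\label{eq:me}
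\sum\av{|m^i_s|^2}_Q\le cW^2L_i,\qquad\sum\av{|e^i_s|}_Q\le c\big(WL_i+\sqrt{L_i}\,V\big).
\end{equation}
Set $\vartheta=\theta^1-\theta^2$, $m=m^1-m^2$ and $e=e^1-e^2$. Subtracting the two equations in \eqref{eq:ito} eliminates $\alpha_s$:
\[
\Delta\vartheta_s=\beta_s+m_s+e_s .
\]
Average over $Q$ the identity $\Delta|\vartheta_s|^2=2\operatorname{Re}(\bar\vartheta_s\Delta\vartheta_s)+|\Delta\vartheta_s|^2$, and sum. Since $|\vartheta_s|\le16W$ and $E_s(\beta_s+m_s)=0$, we get
\[
\sum\av{|\Delta\vartheta_s|^2}_Q\le cW^2+cW\sum\av{|e_s|}_Q .
\]
Also $|e_s|^2\le54W|e_s|$. Writing $\beta_s=\Delta\vartheta_s-m_s-e_s$ and using \eqref{eq:me}, we find
\[
V^2\le cW^2(L_1+L_2)+cW\sqrt{L_1+L_2}\;V .
\]
This is the first estimate in \eqref{eq:two}.

For the second, choose $i$ with $L_i=\min(L_1,L_2)$ and sum the corresponding equation in \eqref{eq:ito}. By orthogonality and \eqref{eq:me},
\[
\Big\langle\Big|\sum\alpha_s\Big|\Big\rangle_Q\le c\big(W+V+W\sqrt{L_i}+WL_i+\sqrt{L_i}\,V\big)\le cW\sqrt{L_1L_2}.
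\]

It remains to pass from \eqref{eq:two} to the norm of $\TT_{r,t}$. Let $N=W\sqrt{L_1L_2}$, and recall that \eqref{eq:two} holds for every cube. By orthogonality and the martingale Carleson embedding theorem,
\[
\Big\|\sum\beta_sf_s\Big\|_2^2=\sum\int|\beta_s|^2|f_s|^2\,d\mu\le cN^2\|f\|_2^2 .
\]
For the other part of the operator, put $\xi=\sum\alpha_s$ and $h_s=E_s\sum_{s\le k<t}\alpha_k$. Then $|h_s|\le cN$ and $E_s|\xi-\xi_s|\le cN$. Moreover $\Delta\xi_s=\alpha_s+\Delta h_s$, so $|\Delta\xi_s|\le cN$. The martingale John--Nirenberg inequality \cite{G} gives $\sum_{k\ge s}E_s|\Delta\xi_k|^2\le cN^2$. Since $h_s=\alpha_s+E_sh_{s+1}$ and $h_t=0$, summation by parts yields
\[
\sum\int\alpha_sf_sg_s=\int h_rf_rg_r+\sum\int\big[h_{s+1}\Delta f_s\Delta g_s+\Delta\xi_s(f_s\Delta g_s+g_s\Delta f_s)\big].
\]
By the Cauchy--Schwarz inequality and Carleson embedding, this is at most $cN\|f\|_2\|g\|_2$. Theorem \ref{theor:crit} is proved.

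\section{Proof of Theorem \ref{theor:sharp}}

We first build a probabilistic example, and then transplant it to $\RR^n$. Fix integers $m,L\ge1$, and let $\ep=1/(6L)$ and $\rho=m^{-1/p'}$. Let $h\le1/2$ be a small positive number such that $h^{-2}$ is an integer.

The example consists of finitely many steps $s=1,\dots,J$. They carry independent variables $\xi_s$, uniformly distributed on $\RR/\ZZ$. In this section $\EE$ denotes expectation, and $E_s$ denotes conditioning on $\xi_1,\dots,\xi_s$. Each step has a coefficient $a_s=a_s(\xi_s)$. Some steps are \emph{traps}. At a trap, $a_s=0$, and the path dies if $\xi_s\in[0,\pi_s)$. A trap is \emph{large} if $\pi_s=\ep$ and \emph{small} if $\pi_s=\ep/m$; we keep the two kinds distinct even when $m=1$. The steps are grouped into blocks of two types.
\begin{itemize}
\item A \emph{diffusion block} has $h^{-2}$ steps with $a_s=hr_s-h^2m^{-1/2}$, where $r_s=\sqrt2\cos2\pi\xi_s$, followed by a small trap.
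\item A \emph{control block of height $\rho'$} has a large trap, then a \emph{ramp} of $h^{-2}$ steps with $a_s=-\rho'h^2$, then a second large trap.
\end{itemize}
A \emph{period} is made of $m$ diffusion blocks followed by a control block of height $\rho$. The whole sequence is made of $L$ periods followed by control blocks of heights $\rho/2,\rho/4,\dots,\rho/2^L$. Note that $|a_s|\le3h$ and $|a_s'|\le9h$.

Let $\chi_{j,s}$ be the indicator of surviving all the steps strictly between $j$ and $s$. For $0\le j\le J$ and for functions $F$ of $\xi_{j+1},\dots,\xi_J$, set
\[
S_jF=\sum_{s>j}\chi_{j,s}\,a_s\,E_{s-1}F,\qquad S_j^*F=\sum_{s>j}\chi_{j,s}\,E_{s-1}(a_sF).
\]
Every $\EE a_s$ is nonpositive, and the $L$ periods are survived with probability at least $1-3\ep L=\frac12$. Each of the $mL$ diffusion blocks has $\sum\EE a_s=-m^{-1/2}$. Hence
\begin{equation}\label{eq:big}
|\EE S_01|\ge\tfrac12L\sqrt m .
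\end{equation}

\begin{lemma}\label{lemma:ex}
For each $j$, there are bounded functions $F^1,F^2$ of $\xi_{j+1},\dots,\xi_J$, of mean $1$, such that
\begin{align*}
\|F^1\|_p&\le c(mL)^{1/p'},&\|S_jF^1\|_{q'}&\le cL^{-1/q'},\\
\|F^2\|_q&\le cL^{1/q'},&\|S_j^*F^2\|_{p'}&\le c(mL)^{-1/p'}.
\end{align*}
For every $u<\infty$, their $L^u$ norms are bounded independently of $j$ and $h$.
\end{lemma}

For $j=J$ take $F^1=F^2=1$. For $j<J$, we define both functions as final values of martingales that start from $1$ at time $j$ and stay constant after death. To \emph{reset to $v$} at a trap $s$ means to replace the current value $f$ by $v$ on survival and by $v+(f-v)/\pi_s$ on death. Here $v$ may depend on the earlier variables. A reset increases the $L^u$ norm by at most $c_u\pi_s^{-1/u'}\|f-v\|_u$.

To construct $F^1$, reset to $0$ at the first trap after $j$. Let $w$ be the sum of the $a_s$ between $j$ and that trap. Then take the first control block that begins after that trap, and call its height $\rho'$. Reset to $w/\rho'$ at its first trap, and to $0$ at its second trap. At all other steps the value is unchanged.

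The steps contributing to $w$ lie in one diffusion block or in one ramp. In the first case $\rho'=\rho$, and $\|w\|_u\le c_u$ by Burkholder's inequality. In the second case $|w|\le\rho$ and $|w/\rho'|\le2$. In both cases,
\[
\|F^1\|_p\le c(m/\ep)^{1/p'}+c\rho^{-1}\ep^{-1/p'}\le c(mL)^{1/p'}.
\]
On the paths that enter the ramp of the chosen control block, this ramp adds exactly $-w$ to $S_jF^1$, and nothing is added later. Thus $S_jF^1=w\one_\Omega$, where $\Omega$ is the event of dying before that ramp. This event is independent of $w$ and has probability at most $3\ep$. Hence $\|S_jF^1\|_{q'}\le cL^{-1/q'}$.

If no control block is left, we omit the last two resets. Then $S_jF^1=w$ and $|w|\le\rho2^{-L}\le\rho/L$, so the same bounds hold.

To construct $F^2$, suppose first that step $j+1$ lies in a ramp, and take $F^2=F^1$. Only large traps are used and $|w/\rho'|\le2$, so $\|F^2\|_q\le cL^{1/q'}$. This function does not depend on the variables of the diffusion steps, and its martingale vanishes at those steps on living paths. Therefore $S_j^*F^2=S_jF^2$. Since $|w|\le\rho$, the $L^{p'}$ norm of this function is at most $c\rho L^{-1/p'}=c(mL)^{-1/p'}$.

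In all other cases, no ramp step occurs between $j$ and the next large trap. Until that trap, multiply the current value by $1+hm^{-1/2}r_s$ at each diffusion step. At that trap, reset to $0$. Because $\EE r_s=0$ and $\EE r_s^2=1$,
\[
\EE\big[(hr_s-h^2m^{-1/2})(1+hm^{-1/2}r_s)\big]=0 .
\]
Hence $S_j^*F^2=0$. There are at most $mh^{-2}$ factors, and each has $u$-th moment at most $1+c_uh^2/m$. So the stopped product has $L^u$ norm at most $c_u$, and $\|F^2\|_q\le cL^{1/q'}$. The last assertion of the lemma follows from the same estimates.

We now fix $h$ so small that $h\|F^1\|_{q'}\le L^{-1/q'}$ and $h\|F^2\|_{p'}\le(mL)^{-1/p'}$ for all $j$. We are free to take it smaller still. Next, in the products defining $\chi_{j,s}$, we replace each indicator $\one_{[\pi_k,1)}(\xi_k)$ by a smooth function of $\xi_k$ with values in $[0,1]$. We also replace the functions $F^i$ by smooth functions of mean $1$ of the same variables. Only finitely many bounded functions are involved. If the approximations are close enough, \eqref{eq:big} and all the estimates above therefore persist up to a factor $2$.

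Let $N$ be a large integer. For $x\in\RR^n$, put
\[
\xi(x)=(Nx_1,N^2x_1,\dots,N^Jx_1),\qquad\varphi(x)=\prod_{i=1}^n(1-|x_i|)_+,
\]
and $\varphi_s(x)=N^{sn}\varphi(N^sx)$. Define $T=\sum_{s=1}^JT_s$, where $T_s$ has kernel
\[
(\chi_{0,s}a_s)(\xi(x))\,\varphi_s(x-y).
\]
The factor $\chi_{0,s}$ depends only on $\xi_1,\dots,\xi_{s-1}$. So, for large $N$, the function $(\chi_{0,s}a_s)\circ\xi$ is bounded by $3h$ and has Lipschitz constant at most $10hN^s$. Summing geometric series, we see that $T$ has a bounded kernel satisfying our assumptions with $\kappa=ch$ and $\omega(t)=cht$.

Let $G$ be a continuous function on $(\RR/\ZZ)^J$. As $N\to\infty$,
\begin{equation}\label{eq:avg}
\varphi_s*(G\circ\xi)=(E_{s-1}G)\circ\xi+o(1)
\end{equation}
uniformly on $\RR^n$. If $G$ depends only on $\xi_{j+1},\dots,\xi_J$, then also
\begin{equation}\label{eq:equi}
\av{G\circ\xi}_Q=\EE G+o(1)
\end{equation}
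uniformly over the cubes $Q$ of side at least $N^{-j-1/2}$. It suffices to check both statements for exponentials $G$. For those they are immediate, because $\widehat\varphi(0)=1$ and $\widehat\varphi$ vanishes at the other integer points.

Let $Q$ be a cube of side $\ell$. Let $j$ be the least integer in $[0,J)$ with $\ell\ge N^{-j-1/2}$, and let $j=J$ if there is none. Put $b=\one_Q\,F^1\circ\xi$, where $F^1$ is the function attached to $j$. By \eqref{eq:equi}, $\av b_Q=1+o(1)$ and $\|b\|_{u,Q}=\|F^1\|_u+o(1)$. We estimate $T_sb$ in three ranges.
\begin{itemize}
\item If $s<j$, then $\ell<N^{-j+1/2}$, so $|T_sb|\le3hN^{sn}\|b\|_1=o(1)$.
\item If $s=j$, then $\|T_sb\|_{q'}\le3h\|b\|_{q'}$.
\item The terms with $s>j$ are bounded independently of $N$. Discard the points within $\sqrt n\,N^{-j-1}$ of $\partial Q$, a set of measure $o(|Q|)$. Elsewhere, \eqref{eq:avg} gives
\[
\sum_{s>j}T_sb=\one_Q\,(\chi_{0,j+1}S_jF^1)\circ\xi+o(1).
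\]
\end{itemize}
Since $0\le\chi_{0,j+1}\le1$, it follows from \eqref{eq:equi} that
\[
\|Tb\|_{q',Q}+\|Tb\|_{q',2Q}\le cL^{-1/q'}+o(1),
\]
uniformly in $Q$. The same argument applies to $T^*$ and $F^2$, on using \eqref{eq:avg} with $G=\chi_{0,s}a_sF^2$. It also shows that $\av{T\one_Q,\one_Q}=\EE S_01+o(1)$ for the unit cube $Q$.

Fix $N$ large and divide the test functions by their means. We obtain a constant $A_0$, which we may take symmetric in $p$ and $q$, such that for $Q^*=Q$ and $Q^*=2Q$,
\begin{align*}
\|b^1_Q\|_{p,Q}&\le A_0(mL)^{1/p'},&\|Tb^1_Q\|_{q',Q^*}&\le A_0L^{-1/q'},\\
\|b^2_Q\|_{q,Q}&\le A_0L^{1/q'},&\|T^*b^2_Q\|_{p',Q^*}&\le A_0(mL)^{-1/p'}.
\end{align*}
At the same time, $\|T\|_{L^2\to L^2}\ge L\sqrt m/8$.

Finally, let $A_1,A_2\ge A_0$. Exchanging the roles of $T$ and $T^*$ if necessary, we may assume that $(A_1/A_0)^{p'}\ge(A_2/A_0)^{q'}$. Choose
\[
L=\big\lfloor(A_2/A_0)^{q'}\big\rfloor,\qquad m=\big\lfloor(A_1/A_0)^{p'}/L\big\rfloor .
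\]
Then \eqref{eq:b} holds, and \eqref{eq:Tb} holds with $\Lambda=c/(A_1A_2)$. Moreover $L\sqrt m=\sqrt{L\cdot mL}$ is comparable to $A_1^{p'/2}A_2^{q'/2}$. If $h$ was chosen small enough in terms of $\kappa\Lambda$, the operator $T/\Lambda$ has all the properties stated in Theorem \ref{theor:sharp}.

\end{document}
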